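\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tor}{\mathbb{T}}
\newcommand{\Nb}{\mathcal{N}}
\newcommand{\tK}{\widetilde{K}}

\title{A Tight Gap Result for LCLs on Toroidal Grids in Quantum-LOCAL}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the quantum complexity landscape of input-free locally checkable labeling problems (LCLs) on two-dimensional oriented toroidal grids.
If such a problem has a non-signaling solution with locality \(o(\sqrt n)\) on \(n\)-node tori, then it has a deterministic LOCAL algorithm with \(O(\log^* n)\) rounds.
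The proof samples the given distribution, one piece at a time along a tree, on an auxiliary surface, and then uses the sample as a lookup table.
Consequently, every solvable problem of this kind has quantum-LOCAL complexity \(O(1)\) or \(\Theta(\sqrt n)\), and the second case occurs exactly when the problem is global in the classical model.
\end{abstract}

\section{Introduction}

Locally checkable labeling problems \cite{NS} are graph problems whose solutions can be verified by inspecting neighborhoods of constant radius.
Besides cycles and trees, the basic setting in which their classical complexity has been classified is the oriented two-dimensional torus.
Brandt et al.\ \cite{Grids} showed that an input-free LCL on the \(\sqrt n\times\sqrt n\) torus has complexity \(O(1)\), \(\Theta(\log^* n)\), or \(\Theta(\sqrt n)\) in the LOCAL model.
Problems in the last class are called \emph{global}.
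They include vertex \(3\)-coloring, edge \(4\)-coloring, and many orientation problems, and it is undecidable whether a given problem is global.

Quantum communication is known to help with some LCLs \cite{Adv1,Adv2,FLS}, so classical classifications do not automatically carry over to the quantum-LOCAL model.
For trees, large parts of the classification have been transferred \cite{Online,Dhar,DL}.
For grids, the following was known.
\begin{enumerate}
  \item Flin, Li, and Suomela \cite{FLS} proved that every LCL of classical complexity \(O(\log^* n)\) can be solved in \(O(1)\) quantum rounds.
  \item Coiteux-Roy et al.\ \cite{Coloring} proved that one particular global problem, \(3\)-coloring of grids, admits no quantum advantage.
  \item On the infinite grid, stationary finitely dependent solutions have been ruled out for \(3\)-coloring \cite{HSW}, and for several tiling and homomorphism problems \cite{CT}. These proofs use a height function specific to the problem, and they concern constant locality.
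  \item A \(T\)-round quantum algorithm for any LCL can be replaced by a classical one with \(\widetilde O(\sqrt{nT})\) rounds \cite{Adv2}. On a torus this bound is no better than the diameter.
\end{enumerate}
To our knowledge, these results left open whether some global problem on the torus can be solved in \(O(1)\) quantum rounds, and whether there are quantum complexities strictly between \(O(1)\) and \(\Theta(\sqrt n)\).

We answer both questions in the negative: every global problem needs \(\Omega(\sqrt n)\) quantum rounds.
Together with \cite{FLS}, this completes the classification in the setting of \cite{Grids}.
The only asymptotic quantum advantage there is the collapse of \(\Theta(\log^* n)\) to \(O(1)\).

Our theorem is stronger than this in two respects.
First, it holds for all non-signaling distributions, and so it also covers algorithms with shared randomness or shared entanglement.
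On general graphs, shared randomness alone can give an exponential speedup \cite{Shared}.
Second, a fast solution on a \emph{single} large torus suffices to obtain an \(O(\log^* n)\)-round algorithm on all large tori.
The lower bound therefore holds at every large size at which the problem is solvable.
We do not treat problems with input labels or grids of dimension three and higher.

The sampling method comes from d'Amore and Lievonen \cite{DL}.
To simulate a bounded-dependence distribution on a tree, they sample the components of a hierarchical decomposition from the top down, each conditioned on the components above it.
The resulting labeling need not have the original distribution, but every constraint sees a genuine sample, and a union bound finishes the proof.
The cells of a grid form cycles, so this procedure cannot be run on the grid itself.
We run it on an auxiliary surface whose pieces do form a tree, and we show that a classical algorithm can assemble a solution from one labeled copy of this surface.

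Several other ingredients are borrowed.
Gluing consistent marginals along a tree goes back to Vorob'ev \cite{Vorobev}.
Running an algorithm on a graph that only looks locally like a legal input is the method of \cite{Linial,Coloring}, and Hastings \cite{Hastings} uses immersed surfaces in a similar way for quantum lattice systems.
Joining tori along slits is a standard construction of flat surfaces \cite{Zorich}.
The rectangles in general position in the appendix are a version of the orthogonal markers of Gao and Jackson \cite{GJ}.

\section{Preliminary definitions}

\subsection{The models}

The torus \(\Tor_m\) has node set \(\Z_m^2\) and \(n=m^2\) nodes.
Node \(x\) is adjacent to \(x\pm e_1\) and \(x\pm e_2\), and every half-edge is marked with its direction: east, west, north, or south.
Nodes know \(n\) and have distinct identifiers from a range of polynomial size that contains \(\{1,\dots,n\}\).
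They do not know their coordinates.
An \emph{input graph} is any graph with distinct identifiers and with direction marks on its half-edges.

In a round of the LOCAL model, each node exchanges arbitrary messages with its neighbors and performs an arbitrary computation.
In quantum-LOCAL, the messages and the computation may be quantum.
Randomized and quantum algorithms must succeed with probability at least \(1-1/n\), for every assignment of identifiers.

For a node set \(A\), let \(\Nb_T[A]\) be the set of nodes within graph distance \(T\) of \(A\).
The \emph{view} of \(A\) is the subgraph induced by \(\Nb_T[A]\), with its identifiers and marks.
Other conventions for views change \(T\) by at most an additive constant.

An \emph{outcome} assigns to every \(n\)-node input graph a probability distribution over labelings of its nodes.
It is \emph{non-signaling with locality \(T\)} if the following holds for any two such graphs and any node sets \(A\) and \(A'\) in them: an isomorphism of views that maps \(A\) onto \(A'\) also maps the distribution of the labels on \(A\) to that on \(A'\) \cite{GKM,AF}.

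As in \cite{Online,DL}, an outcome is defined on \emph{all} \(n\)-node input graphs, although it has to be correct only on the torus.
Our proof uses this.
A \(T\)-round algorithm can be executed on any graph, and it yields a non-signaling outcome with locality \(T\), even if it is quantum and has shared entanglement.
The \emph{bounded-dependence} model is the special case in which, in addition, sets at distance more than \(2T\) receive independent labels.

\subsection{Locally checkable labeling problems}

An input-free LCL on oriented grids is given by a finite label set and a list of allowed labelings of a square of fixed size.
We use the equivalent \emph{edge form} \(\Pi=(\Sigma,C_1,C_2)\), where \(C_1,C_2\subseteq\Sigma^2\).
A labeling is \emph{valid} if, for every edge \((x,x+e_i)\), the pair of labels belongs to \(C_i\).
To bring a problem into edge form, let each node output the allowed square around it, and require the squares of adjacent nodes to agree on their overlap.
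In every model above, this changes the locality by an additive constant.

Except in the notation \(\Nb_T\), distances and diameters in the plane refer to the maximum norm.

A \emph{local rule} has a parameter \(r\).
Its input is a coloring of \(\Z^2\) with \((2r+1)^2\) colors in which distinct nodes within distance \(r\) have different colors.
Its output near a node depends only on the colors within a bounded distance, and the rule commutes with translations.

If a local rule always outputs a valid labeling, then \(\Pi\) can be solved deterministically in \(O(\log^* n)\) rounds on all large tori.
Indeed, the required coloring is a \((\Delta+1)\)-coloring of a bounded-degree power of the torus, which takes \(O(\log^* n)\) rounds \cite{Linial}.
The nodes then apply the rule to the periodic lift of this coloring to \(\Z^2\).

\section{Overview of the analysis}

Fix one size \(n=m^2\) and one outcome with locality \(T\).
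Everything that we build from them is a constant from the point of view of the final algorithm, which runs on arbitrarily large tori.

We construct a finite graph \(S\) from several tori of side \(P=O(T+1)\), which we call sheets.
The sheets are connected through slits, and passing through a slit shifts the coordinates.
We label \(S\) once, using the outcome.

The classical algorithm cuts the grid into regions and copies into each region the labels of a suitably shifted sheet.
It places the border between two regions along a row of slits that connect their sheets.
The copied labels may be wrong along the border, but they agree at each slit, so all errors can be enclosed in small rectangles.
The boundary of such a rectangle corresponds to a cycle in \(S\) that the outcome cannot distinguish from the boundary of a rectangle in \(\Tor_m\).
Hence its labels can be extended to the inside.

\subsection{A surface with a hierarchical decomposition}

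The connections between sheets are described by a simplicial complex.
Its fundamental group allows a local rule to move between all shifts of the sheets, and its tree structure allows us to sample.

\begin{lemma}\label{lem:complex}
There is an absolute constant \(D\) with the following property.
For every \(P=2^s\), there is a connected two-dimensional simplicial complex \(K\) with fundamental group \(\Z_P^2\) that is a union of subcomplexes \(K_1,\dots,K_{2s+3}\), called pieces, such that:
\begin{enumerate}
  \item Each piece has at most \(D\) vertices. Each vertex has at most \(D\) neighbors and lies in at most three pieces.
  \item For each \(j>1\) there is an index \(p(j)<j\) such that \(K_{p(j)}\) contains all vertices that \(K_j\) shares with \(K_1\cup\dots\cup K_{j-1}\).
\end{enumerate}
\end{lemma}
\begin{proof}
Let \(K_1\) be the triangulated \(3\times3\) torus, and let \(a_0\) and \(b_0\) be a horizontal and a vertical \(3\)-cycle in it.
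Fix a triangulated M\"obius band whose core and boundary are disjoint \(3\)-cycles.
For \(i=1,\dots,s\), attach a new copy of the band by identifying its core with \(a_{i-1}\), and call its boundary \(a_i\).
Then attach a cone over \(a_s\).
Do the same starting from \(b_0\).

The pieces are the torus, the bands, and the two cones, in the order of attachment, and both properties are immediate.
The boundary of a M\"obius band is homotopic to twice its core.
By van Kampen's theorem, the fundamental group is \(\langle a,b\mid [a,b],a^P,b^P\rangle=\Z_P^2\).
\end{proof}

Set \(w=10(T+1)\), let \(\ell\) be the smallest power of two with \(\ell\ge1280Dw\), and set
\[
  P=16\ell,\qquad G=\Z_P^2 .
\]
Let \(K\) be the complex of Lemma~\ref{lem:complex}, and let \(\tK\) be its universal cover.
This is a finite, simply connected complex, and we call its vertices \emph{phases}.

After choosing one lift of each vertex of \(K\), we can write the phases as pairs \((k,a)\in V(K)\times G\).
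For adjacent \(k,k'\) there is then an element \(\delta(k,k')=-\delta(k',k)\in G\) such that the neighbors of \((k,a)\) are the phases \((k',a+\delta(k,k'))\).
The phases in a simplex of \(\tK\) have distinct first coordinates.
A translation \(v\in\Z^2\) acts on \(\tK\) by the deck transformation \(v\cdot(k,a)=(k,a-v)\).
When a local rule outputs phases, commuting with translations includes this action on the values.

\paragraph{The graph \(S\).}
The node set of \(S\) is \(V(K)\times G\), and \(\{k\}\times G\) is \emph{sheet} \(k\).
A \emph{horizontal slit} with center \(c\) consists of the nodes \(c+te_1\) with \(|t|\le w\).
A \emph{vertical slit} is defined in the same way with \(e_2\).

For every edge \(\{k,k'\}\) of \(K\), with its ends in an arbitrary order, and for every \(j\in\{0,\dots,15\}\), we choose a point \(c\in G\) whose second coordinate lies in \([j\ell,(j+1)\ell)\).
In sheet \(k\) we place a \emph{family} of horizontal slits with centers \(c+\ell\Z e_1\).
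In sheet \(k'\) we place the same family shifted by \(\delta(k,k')\).
We say that these slits \emph{join} the two sheets.
We also place \(16\) families of vertical slits for this edge, with the roles of the coordinates exchanged.

Within a family, both coordinates of the centers are constant modulo \(\ell\).
We choose the points \(c\) greedily so that, in each sheet, the residues of different families are at circular distance at least \(10w\), in both coordinates.
This is possible because the two sheets contain fewer than \(64D\) other families, and each of them excludes fewer than \(20w\) residues per coordinate.

The northern neighbor of \((k,g)\) is \((k,g+e_2)\), unless \(g\) lies on a horizontal slit that joins sheet \(k\) to a sheet \(k'\).
In that case it is \((k',g+e_2+\delta(k,k'))\).
Eastern neighbors are defined in the same way, with \(e_1\) and vertical slits.
Two matching slits exchange the heads of their edges, so every node of \(S\) has exactly one neighbor in each of the four directions.

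\paragraph{Charts.}
A phase \(\alpha=(k,a)\) defines the map
\[
  \pi_\alpha\colon\Z^2\to V(S),\qquad \pi_\alpha(x)=(k,x+a).
\]
Note that \(\pi_{v\cdot\alpha}(x+v)=\pi_\alpha(x)\).
The \emph{slits of \(\alpha\)} are the lifts under \(\pi_\alpha\) of the slits of sheet \(k\).
If \(\alpha\) and \(\beta\) are adjacent phases, then the slits that join their sheets lift to the same positions under \(\pi_\alpha\) and \(\pi_\beta\).
We record three facts, which also hold with the coordinates exchanged.
\begin{enumerate}
  \item[(S1)] The northern neighbor of \(\pi_\alpha(x)\) is \(\pi_\beta(x+e_2)\) if \(x\) lies on a horizontal slit joining \(\alpha\) and \(\beta\). If \(x\) lies on no horizontal slit of \(\alpha\), it is \(\pi_\alpha(x+e_2)\).
  \item[(S2)] Two slit centers of \(\alpha\) from different families differ by at least \(10w\) in each coordinate. The centers of one horizontal family form a coset of \(\ell\Z\times P\Z\).
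  \item[(S3)] For adjacent \(\alpha,\beta\) and every \(y_0\in\Z\), some row \(y\) with \(|y-y_0|<\ell\) contains an \(\ell\)-periodic set of centers of horizontal slits joining \(\alpha\) and \(\beta\).
\end{enumerate}

\subsection{Decomposition of the grid}

Let \(\theta\) assign a phase to each node of \(\Z^2\), and define \(f_\theta(x)=\pi_{\theta(x)}(x)\).
An edge \((x,x+e_i)\) is \emph{intact} if \(f_\theta(x+e_i)\) is the neighbor of \(f_\theta(x)\) in direction \(e_i\).
An edge is \emph{plain} if its ends have the same phase and both are at distance more than \(2w\) from all slit centers of that phase.

\begin{definition}
Let \(A\subseteq\Z^2\) have diameter at most \(8\ell\).
The pair \((A,\theta)\) is \emph{flat} if the phases on \(\Nb_{T+1}[A]\) lie in one simplex of \(\tK\), and every edge with an end in \(\Nb_T[A]\) is intact.

Let \(R\) be an axis-parallel rectangle with integer corners, and let \(\partial R\) be the set of nodes on its boundary.
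The pair \((R,\theta)\) is a \emph{frame} if \((\partial R,\theta)\) is flat and each side of \(R\) lies on a line of the form \(x_i=b\), where \(b\) is congruent modulo \(\ell\) to \(c_i\) or \(c_i\pm3w\) for a slit center \(c\) of some phase that occurs on \(\partial R\).
\end{definition}

The condition on the sides only serves to keep the number of frames small.
The following theorem involves neither the problem nor the outcome, and we prove it in Appendix~\ref{app:decomposition}.

\begin{theorem}\label{thm:decomposition}
There is a local rule that outputs an assignment of phases \(\theta\) and a set of rectangles with pairwise disjoint interiors, called boxes, such that:
\begin{enumerate}
  \item For every box \(R\), the pair \((R,\theta)\) is a frame.
  \item Every edge that is not contained in a box is plain.
\end{enumerate}
\end{theorem}

\section{Sampling procedure}

It remains to find a labeling of \(S\) that is correct on plain edges and can be completed inside frames.

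\begin{lemma}\label{lem:sampling}
There are absolute constants \(\varepsilon>0\) and \(m_0\) such that the following holds.
Let \(m\ge m_0\), and suppose that a non-signaling outcome with locality \(T\le\varepsilon m\) solves \(\Pi=(\Sigma,C_1,C_2)\) on \(\Tor_m\) with probability at least \(1-1/n\).
Then there is a labeling \(\lambda\colon V(S)\to\Sigma\) such that, for every \(\theta\):
\begin{enumerate}
  \item The labeling \(\lambda\circ f_\theta\) satisfies the constraint of every plain edge.
  \item For every frame \((R,\theta)\), the restriction of \(\lambda\circ f_\theta\) to \(\partial R\) extends to a valid labeling of \(R\).
\end{enumerate}
\end{lemma}

\subsection{Sampling algorithm}

The graph \(S\) has \(\Theta(P^2\log P)\) nodes.
This may exceed \(n\), so we cannot in general apply the outcome to all of \(S\), and we sample one piece at a time.
Let \(A_j=V(K_j)\times G\), and let \(W_j\) consist of the vertices of \(K_j\) and their neighbors in \(K\).

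The slit centers in a sheet are at least \(10w\) apart.
Hence a path of length \(T\) that has passed through a slit cannot reach any slit outside that matching pair, and it visits at most two sheets.
It follows that \(\Nb_T[A_j]\subseteq W_j\times G\).

Each set \(W_j\) has \(O(1)\) vertices, and each vertex lies in \(O(1)\) of these sets.
We can therefore color \(V(K)\) with an absolute number \(D'\) of colors so that no color repeats within any \(W_j\).
Give node \((k,g)\) an identifier in \(\{1,\dots,D'P^2\}\) that encodes \(g\) and the color of \(k\).
Since \(P=O(T+1)\), we can choose \(\varepsilon\) and \(m_0\) so that \(D'P^2\le n\).
In particular, \(P\le m\).

Let \(H_j\) be the subgraph of \(S\) induced by \(\Nb_T[A_j]\), padded to \(n\) nodes with isolated nodes that receive the unused identifiers.
This is an input graph, and every subset of \(A_j\) has the same view in \(H_j\) as in \(S\).
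Let \(\mu_j\) be the distribution of the labels on \(A_j\) when the outcome is applied to \(H_j\).

We sample \(\lambda\) from the top of the hierarchy downwards.
First, we label \(A_1\) according to \(\mu_1\).
Then, for \(j=2,3,\dots\), we label the remaining nodes of \(A_j\) according to \(\mu_j\), conditioned on the labels already present on \(A_j\).

\subsection{Analysis}

\begin{lemma}\label{lem:marginals}
The procedure is well defined, and for every \(j\) the restriction of \(\lambda\) to \(A_j\) has distribution \(\mu_j\).
\end{lemma}
\begin{proof}
We use induction on \(j\); the case \(j=1\) is clear.
By Lemma~\ref{lem:complex}, the nodes of \(A_j\) that are labeled before step \(j\) form the set \(B=A_j\cap A_{p(j)}\).
By induction, their labels follow the marginal of \(\mu_{p(j)}\) on \(B\).
The set \(B\) has the same view in \(H_j\) and \(H_{p(j)}\), so this is also the marginal of \(\mu_j\) on \(B\).
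Thus we condition on an event of positive probability, and the labels on \(A_j\) have distribution \(\mu_j\).
\end{proof}

The next lemma says that a flat set sees a genuine sample from the torus.

\begin{lemma}\label{lem:flat}
If \((A,\theta)\) is flat, then, with probability at least \(1-1/n\), the restriction of \(\lambda\circ f_\theta\) to \(A\) extends to a valid labeling of \(\Z^2\).
\end{lemma}
\begin{proof}
Write \(f=f_\theta\) and \(U=\Nb_{T+1}[A]\).
The set \(U\) has diameter at most \(9\ell<P\), so each chart is injective on it.
Different phases on \(U\) lie in a common simplex and hence use different sheets.
Therefore \(f\) is injective on \(U\).

For every \(x\in\Nb_T[A]\), the map \(f\) sends the four neighbors of \(x\) to the four neighbors of \(f(x)\), respecting directions.
By induction on the radius, \(f(\Nb_T[A])=\Nb_T[f(A)]\).
Moreover, if \(f(x)\) and \(f(y)\) are adjacent for \(x,y\in\Nb_T[A]\), then \(f(y)\) is the image of a neighbor of \(x\), and this neighbor is \(y\) by injectivity.
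So \(f\) is a direction-preserving isomorphism between the subgraphs induced by \(\Nb_T[A]\) and \(\Nb_T[f(A)]\).
Since \(P\le m\), the same argument applies to the projection \(\Z^2\to\Tor_m\).

Let \(A'\) be the projection of \(A\) to \(\Tor_m\).
Copy the identifiers of \(\Nb_T[f(A)]\) to \(\Nb_T[A']\) along these isomorphisms, and give the other nodes of \(\Tor_m\) the unused identifiers.
The simplex that contains the phases projects into some piece \(K_j\), so \(f(A)\subseteq A_j\).
Now \(f(A)\) in \(H_j\) and \(A'\) in \(\Tor_m\) have isomorphic views.

By Lemma~\ref{lem:marginals} and the non-signaling property, \(\lambda\circ f\) on \(A\) is distributed as the output on \(A'\) in \(\Tor_m\).
With probability at least \(1-1/n\), the output on the whole torus is valid, and then it lifts to a valid labeling of \(\Z^2\).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sampling}]
We show that both properties follow from \(O(\log P)\) events of the kind considered in Lemma~\ref{lem:flat}.
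Translating a set and its phases together does not change its image in \(S\), so we may work up to translation.

For the first property, fix \(k\in V(K)\) and one of the \(256\) squares \([i\ell,(i+1)\ell]\times[j\ell,(j+1)\ell]\) with \(0\le i,j<16\).
Let \(A\) consist of the nodes of this square at distance more than \(2w\) from all slit centers of the phase \((k,0)\).
By (S1), \(A\) with this constant phase is flat.
Up to translation, every plain edge lies in one of these \(O(\log P)\) sets.

For the second property, fix one lift to \(\tK\) of each of the \(O(\log P)\) simplices of \(K\).
After a translation, the phases on the boundary of a given frame lie in one of these lifts \(\sigma\).
After a further translation by an element of \(P\Z^2\), which fixes all phases, the rectangle lies in \([0,2P)^2\).
The phases of \(\sigma\) have \(O(1)\) slit families, and \(P=16\ell\), so there are \(O(1)\) choices for each side.
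The edges along \(\partial R\) are intact, so \(f_\theta\) on \(\partial R\) is determined by its value at one corner, for which there are at most three choices.
Hence \(O(\log P)\) events cover all frames.

By the union bound, some event fails with probability at most \(O(\log P)/n\).
As \(P\le m\), this is less than \(1\) when \(m_0\) is large enough.
Any \(\lambda\) for which no event fails has both properties.
\end{proof}

Combining the labeling with the decomposition gives our main result.

\begin{theorem}\label{thm:main}
There are absolute constants \(\varepsilon>0\) and \(m_0\) such that the following holds for every input-free LCL \(\Pi\) in edge form.
Suppose that, for some \(m\ge m_0\), a non-signaling outcome with locality at most \(\varepsilon m\) solves \(\Pi\) on \(\Tor_m\) with probability at least \(1-1/m^2\).
Then \(\Pi\) is solved by a local rule.
In particular, a deterministic LOCAL algorithm solves \(\Pi\) in \(O(\log^* n)\) rounds on all sufficiently large \(n\)-node tori.
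\end{theorem}
\begin{proof}
Fix \(\lambda\) as in Lemma~\ref{lem:sampling}.
The rule computes \(\theta\) and the boxes of Theorem~\ref{thm:decomposition}, and gives node \(x\) the label \(\lambda(f_\theta(x))\).
It then relabels the interior of every box by the lexicographically first valid extension of the labels on its boundary.
Such an extension exists because boxes are frames.

Boxes have disjoint interiors, so no node is relabeled twice and no node on the boundary of a box is relabeled.
Thus every edge contained in a box satisfies its constraint.
Any other edge has no end in the interior of a box, so it keeps its labels.
It is plain, and hence it satisfies its constraint too.

The boxes have bounded size, and \(\pi_{v\cdot\alpha}(x+v)=\pi_\alpha(x)\).
The construction is therefore a local rule.
\end{proof}

In the following classification, complexity is measured on the sufficiently large tori on which the problem has a solution.

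\begin{corollary}
Let \(\Pi\) be an input-free LCL that is solvable on infinitely many oriented two-dimensional tori.
Exactly one of the following holds.
\begin{enumerate}
  \item \(\Pi\) has complexity \(O(1)\) in deterministic LOCAL, and hence in all the models considered here.
  \item \(\Pi\) has complexity \(\Theta(\log^* n)\) in deterministic and randomized LOCAL, and \(O(1)\) in the quantum-LOCAL, bounded-dependence, and non-signaling models.
  \item \(\Pi\) has complexity \(\Theta(\sqrt n)\) in all five models.
\end{enumerate}
Moreover, it is undecidable whether the quantum-LOCAL complexity of a given problem is \(O(1)\) or \(\Theta(\sqrt n)\).
\end{corollary}
\begin{proof}
Suppose that no local rule solves \(\Pi\).
By Theorem~\ref{thm:main}, every non-signaling outcome needs locality \(\Omega(\sqrt n)\).
Gathering the whole torus takes \(O(\sqrt n)\) deterministic rounds, so we are in the third case.

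Otherwise, the deterministic complexity is \(O(\log^* n)\).
By the classical classification \cite{Grids,GR}, the deterministic and randomized complexities are then both \(O(1)\) or both \(\Theta(\log^* n)\).
By \cite[Result~4]{FLS}, a graph of constant maximum degree \(\Delta\) can be \((\Delta+1)\)-colored in \(O(1)\) quantum rounds with high probability.
Applied to a power of the torus, this provides the input of the local rule, so the quantum complexity is \(O(1)\).

The last claim follows because it is undecidable whether the classical complexity is \(O(\log^* n)\) or \(\Theta(\sqrt n)\) \cite{Grids}.
\end{proof}

\appendix

\section{Decomposition of the grid}\label{app:decomposition}

We prove Theorem~\ref{thm:decomposition} in three steps.
We cover the plane by rectangles in general position, use them to compute phases that vary slowly, and then align the borders between phases with the slits.
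Whenever a construction leaves a choice of coordinate, we take the smallest admissible one, so that all steps commute with translations.

\subsection{Rectangles in general position}

\begin{lemma}\label{lem:rectangles}
Let \(h\ge1\) be an integer, and let \(M=3000h\).
For any parameter \(r\ge7M\), there is a local rule that outputs a set of nodes, called anchors, and three rectangles \(Q_0(z),Q_1(z),Q_2(z)\) around each anchor \(z\), such that:
\begin{enumerate}
  \item Every node is within distance \(M\) of an anchor.
  \item The sides of \(Q_t(z)\) lie on lines with coordinates in \(\Z+\frac12\), at distance between \(2M\) and \(3M\) from \(z\).
  \item Every open axis-parallel square of side \(h\) meets at most one horizontal and at most one vertical side among all the rectangles. If it meets one of each, then they intersect inside the square.
\end{enumerate}
\end{lemma}
\begin{proof}
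Going through the colors in order, greedily select a maximal set of nodes at pairwise distance more than \(M\).
These are the anchors.

Go through the colors again, and let each anchor choose the lines of its twelve sides one at a time.
Each line must be at distance at least \(h\) from all parallel lines already chosen by anchors within distance \(7M\), including the anchor itself.
There are at most \(14^2\) such anchors, each has six parallel lines, and each line excludes fewer than \(2h\) of the \(M\) candidates.
Since \(14^2\cdot12h<M\), a choice is always available.
Anchors that choose simultaneously have the same color, so they are more than \(7M\) apart.

Two parallel sides that meet an open square of side \(h\) would belong to anchors within distance \(7M\) and lie on lines less than \(h\) apart, which is excluded.
Now suppose that the square meets a horizontal and a vertical side.
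If one of them ends inside the square, then the perpendicular side at that corner must be the other one.
Otherwise both cross the whole square.
In either case they intersect inside it.
\end{proof}

For a node \(x\), let \(z_t(x)\) be the anchor of smallest color among those with \(x\in Q_t(z)\).
This is well defined, because at least one such anchor exists and any two are within distance \(6M\).

\subsection{Slowly varying phases}

The next lemma is the only place where we use that \(\tK\) is simply connected.

\begin{lemma}\label{lem:phases}
For every \(\rho\), there is a local rule that outputs an assignment of phases \(\varphi\) such that, for every node \(x\), the phases of all nodes within distance \(\rho\) of \(x\) lie in one simplex of \(\tK\).
\end{lemma}
\begin{proof}
Let \(E\) be the two-dimensional complex with vertex set \(\{0,1,2\}\times G\) whose simplices are the sets with distinct first coordinates.
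The group \(G\) acts on \(E\) by \(v\cdot(t,g)=(t,g+v)\), and this action is free on simplices.

There is a continuous \(G\)-equivariant map \(\psi\colon E\to\tK\) between the geometric realizations.
To construct it, define \(\psi\) on one simplex of each orbit, in order of dimension, and extend by equivariance.
Edges can be mapped because \(\tK\) is connected, and triangles because \(\tK\) is simply connected.

Apply Lemma~\ref{lem:rectangles} with a value of \(h\) to be fixed below.
Let \(d_t(x)\) be the minimum of \(h/2\) and the distance from \(x\) to the nearest side of a rectangle \(Q_t(z)\).
The open square of side \(h\) centered at \(x\) meets at most two sides, so \(d_t(x)=h/2\) for some \(t\).
Let \(F(x)\in E\) be the point with barycentric coordinate
\[
  \frac{d_t(x)}{d_0(x)+d_1(x)+d_2(x)}
\]
at the vertex \((t,\,z_t(x)\bmod P)\), for \(t=0,1,2\).

Let \(x\) and \(y\) be within distance \(\rho\).
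We always have \(|d_t(x)-d_t(y)|\le\rho\).
If \(z_t(x)\ne z_t(y)\), then some \(Q_t(z)\) contains exactly one of the two nodes, and so \(d_t(x),d_t(y)\le\rho\).
Before normalization, the two weight vectors thus differ by at most \(6\rho\) in the \(\ell_1\)-norm, and each has total weight at least \(h/2\).
Hence \(\|F(x)-F(y)\|_1\le24\rho/h\).
By uniform continuity of \(\psi\), we can fix \(h\) so that all barycentric coordinates of \(\psi(F(x))\) and \(\psi(F(y))\) differ by less than \(1/3\).

Let \(\varphi(y)\) be the phase with the largest barycentric coordinate in \(\psi(F(y))\).
Tied phases lie in a common simplex, so we can break ties by a fixed order on \(V(K)\).
The coordinate of \(\varphi(y)\) is at least \(1/3\) in \(\psi(F(y))\), and hence it is positive in \(\psi(F(x))\).
Therefore \(\varphi(y)\) is a vertex of the smallest simplex that contains \(\psi(F(x))\).
Every step is local and commutes with translations.
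\end{proof}

\subsection{An algorithm for the decomposition}

Apply Lemma~\ref{lem:rectangles} with \(h=100\ell\), and keep only the rectangles \(Q_0(z)\).
From now on, \(M\) and \(z_0\) refer to this application.
Let \(\varphi\) be given by Lemma~\ref{lem:phases} with \(\rho=3M+11\ell\), and set \(\theta_0(x)=\varphi(z_0(x))\).

A \emph{junction} is a point where a horizontal and a vertical side meet; this includes all corners.
The junctions cut the sides into segments.
Along each segment, \(\theta_0\) has one value on either side.
We call the segment a \emph{wall} if the two values differ, in which case they are adjacent phases.

By Lemma~\ref{lem:rectangles}, junctions are at least \(100\ell\) apart, and at most one wall leaves a junction in each direction.
A wall is at distance at least \(100\ell\) from every junction other than its ends, and from every wall with which it shares no end.
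We describe each step below for one direction; the other directions are symmetric.

\paragraph{Moving the walls.}
Consider a horizontal wall at height \(y_0+\frac12\) between phases \(\alpha\) and \(\beta\).
Choose a row \(y\) as in (S3), and move the wall to height \(y+\frac12\).
The slits joining \(\alpha\) and \(\beta\) in row \(y\) along the wall are its \emph{windows}.

The \emph{core} of a junction is the set of points within distance \(2\ell\) of it.
Every node outside the cores over which a wall has moved switches to the other phase of that wall.
All remaining nodes keep their phase.
This defines \(\theta\).

Each wall moves by less than \(\ell\), so outside the cores the moved walls are more than \(\ell\) apart.
There, the ends of an edge have different phases exactly when the edge crosses a moved wall.
Every value \(\theta(x)\) equals \(\varphi(z)\) for some \(z\) within distance \(3M+\ell+1\) of \(x\).
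Hence the values of \(\theta\) on any set of diameter at most \(9\ell\) lie in one simplex.

\paragraph{Junction boxes.}
Around each junction we place a box whose sides are at distance between \(3\ell\) and \(4\ell\) from it.
If a wall leaves the junction to the east, then the eastern side passes through the center of a window of that wall.
Otherwise there is a single phase \(\alpha\) to the east of the core, and we put the eastern side in a column \(c_1+3w\), where \(c\) is a slit center of \(\alpha\).
Both choices are possible because horizontal families are \(\ell\)-periodic in the first coordinate.

\paragraph{Wall boxes.}
Consider a horizontal wall with windows in row \(y\).
It leaves the junction boxes at its two ends at window centers.
Between these two points, for every two consecutive window centers \((x,y)\) and \((x+\ell,y)\), we place the box
\[
  [x,x+\ell]\times[y-3w,y+3w].
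\]

\paragraph{Slit boxes.}
Finally, consider an edge that lies in no junction box or wall box and is not plain.
We show below that its ends have the same phase, so one of them is within distance \(2w\) of a slit center \(c\) of that phase.
For every center \(c\) that arises in this way, we place the box \(c+[-3w,3w]^2\).

\subsection{Correctness of the decomposition algorithm}

Call a side \(s\) of a box \emph{clear} if all points within distance \(w\) of \(s\) are outside the cores and one of the following holds.
\begin{enumerate}
  \item[(a)] Within distance \(w\) of \(s\) there is only one phase, and all slit centers of this phase are at distance at least \(3w\) from \(s\).
  \item[(b)] Within distance \(w\) of \(s\) there is only one moved wall, and \(s\) crosses it at the center of a window. All other slit centers of the two phases of this wall are at distance at least \(3w\) from \(s\).
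\end{enumerate}

\begin{lemma}\label{lem:large}
The junction boxes and wall boxes have pairwise disjoint interiors, and their sides are clear.
\end{lemma}
\begin{proof}
A junction box stays within distance \(4\ell\) of its junction.
The boxes of a wall stay within distance \(2\ell\) of its original position, have disjoint interiors, and lie between the junction boxes at its ends.
Measured along the wall, they are more than \(3\ell\) away from both ends.
Disjointness now follows from the separation of junctions and walls.
The same bounds show that all sides are at distance more than \(w\) from the cores.

Suppose that a vertical side passes through a window center \(c\) of a horizontal wall.
The side has length at most \(8\ell\), and no other moved wall is within distance \(w\) of it.
By (S2), any other slit center of either phase of the wall is at horizontal distance at least \(10w\) from \(c\), or at vertical distance at least \(P=16\ell\) from \(c\).
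So (b) holds.

Up to symmetry, every other side is a side of a junction box that crosses no wall, or a long side of a wall box.
There is only one phase within distance \(w\) of such a side.
The side lies on a line at distance exactly \(3w\) from a slit center of this phase.
By (S2), no slit center of this phase is closer to that line, so (a) holds.
\end{proof}

\begin{lemma}\label{lem:small}
The slit boxes are well defined, and their sides are clear.
Their interiors are disjoint from each other and from all other boxes.
\end{lemma}
\begin{proof}
Let \(e\) be an edge that lies in no junction box or wall box.
Its ends are at distance at least \(3\ell-1\) from all junctions.
Along a horizontal wall with windows in row \(y\), the junction boxes and wall boxes contain every edge of the band formed by rows \(y-3w\) to \(y+3w\).
The same holds for vertical walls.
Hence \(e\) crosses no moved wall, and its ends have a common phase \(\alpha\).

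Suppose that \(e\) is not plain, and let \(c\) be a slit center of \(\alpha\) within distance \(2w\) of an end of \(e\).
The box \(B=c+[-3w,3w]^2\) contains \(e\), and the square \(B^+=c+[-9w,9w]^2\) avoids the cores.

We claim that no moved wall meets \(B^+\).
If one did, then \(\alpha\) would be one of its two phases, and \(c\) would be at distance less than \(10w\) from the line that carries its windows.
By (S2), \(c\) would be the center of one of these windows.
Then \(e\) would lie in the band of that wall, a contradiction.

Thus \(\theta=\alpha\) on \(B^+\).
All other slit centers of \(\alpha\) are at distance at least \(10w\) from \(c\), so the sides of \(B\) satisfy (a).
If another slit box met \(B\), its center would lie in \(B^+\) and would therefore be a slit center of the same phase, which is impossible.

Finally, suppose that a side \(s\) of a junction box or wall box meets the interior of \(B\).
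Then \(\alpha\) occurs on \(s\), and \(c\) is at distance less than \(3w\) from \(s\).
Since \(s\) is clear, \(c\) is a window center, contrary to the claim.
So the interior of \(B\) is either disjoint from such a box or contained in it.
The second case is impossible because \(B\) contains \(e\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decomposition}]
Walls have bounded length, so the construction is a local rule.
By Lemmas~\ref{lem:large} and~\ref{lem:small}, the boxes have disjoint interiors.
By the choice of the slit boxes, every edge that lies in no box is plain.

Let \(R\) be a box.
It has diameter at most \(8\ell\), so the phases on \(\Nb_{T+1}[\partial R]\) lie in one simplex.
Consider an edge with an end in \(\Nb_T[\partial R]\).
Both of its ends are within distance \(T+1<w\) of a clear side.
If the edge crosses a moved wall, then it does so within a window, and it is intact by (S1).
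Otherwise its ends have the same phase.
The only slit of that phase that can be this close to the side is the window in (b), which redirects only edges that cross the wall.
So the edge is again intact by (S1).

Thus \((\partial R,\theta)\) is flat.
By construction, the coordinate of each side of \(R\) differs by \(0\) or \(\pm3w\) from that of a slit center of a phase on \(\partial R\).
Hence \((R,\theta)\) is a frame.
\end{proof}

\end{document}
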